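\documentclass[12pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]

\def\pf{\noindent {\it Proof.} }

\begin{document}
\title{\Large\bf A proof of Lauri's conjecture on the\\
strong rainbow connection number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong rainbow connection number $src(G)$ of a connected graph $G$
is the least number of colors in an edge-coloring under which every two
vertices are joined by a shortest path with no repeated color. Lauri
conjectured in 2016 that $src(G)\leq n-\chi(G)+1$ for every connected
graph $G$ of order $n$. We prove the stronger sharp bound
$src(G)\leq n-d$, where $d$ is the degeneracy of $G$. We also show that
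high connectivity does not improve the leading term: for each fixed
$\kappa$ and all large $n$, some $\kappa$-connected graph of order $n$
has strong rainbow connection number $n-O(n^{6/7}\log n)$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. A
{\it geodesic} is a shortest path between its two ends. Given a coloring
of the edges of a connected graph $G$, we call a path {\it rainbow} if it
repeats no color. The {\it rainbow connection number} $rc(G)$ is the
least number of colors with which every two vertices can be joined by a
rainbow path. If every two vertices are joined by a rainbow geodesic, the
coloring is a {\it strong rainbow coloring}. The least number of colors
in such a coloring is the {\it strong rainbow connection number}
$src(G)$.

Both parameters are due to Chartrand et al. \cite{char}, and they satisfy
$diam(G)\leq rc(G)\leq src(G)$. Giving distinct colors to the edges of a
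spanning tree shows that $rc(G)\leq n-1$ when $G$ has order $n$. Much
smaller bounds hold under degree or connectivity assumptions.

\begin{thm}\label{known}
Let $G$ be a connected graph of order $n$ and minimum degree $\delta$.
Then $rc(G)\leq\frac{3n}{\delta+1}+3$ \cite{cdrv}. If $G$ is
$2$-connected, then $rc(G)\leq\lceil\frac{n}{2}\rceil$ \cite{eks,llcmr}.
\end{thm}

Far less is known about $src(G)$. Adding edges to a graph can increase
this parameter (see the survey \cite{survey}), so one cannot pass to a
spanning subgraph, and even the spanning tree argument fails. Li and Sun
\cite{ls} proved that $src(G)\leq |E(G)|-2t$ if $G$ has $t$ edge-disjoint
triangles. Lauri \cite{lauri} and, independently, Chandran et al.
\cite{cdiv} obtained the following bound.

\begin{pro}\cite{cdiv,lauri}
For a connected graph $G$ of order $n$, $src(G)$ is at most the number of
cliques needed to cover the edges of $G$. In particular,
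$src(G)\leq\lfloor\frac{n^2}{4}\rfloor$.
\end{pro}

Lauri proposed that the truth is linear in $n$, in the following precise
form, where $\chi(G)$ is the chromatic number.

\begin{conj}\cite{lauri}\label{lauriconj}
Every connected graph $G$ of order $n$ satisfies
$src(G)\leq n-\chi(G)+1$.
\end{conj}

Chandran et al., who describe finding upper bounds on $src(G)$ as a major
open question, confirmed the conjecture for chordal graphs.

\begin{thm}\cite{cdiv}
If $G$ is a connected chordal graph of order $n$, then
$src(G)\leq n-\chi(G)+1$.
\end{thm}

They also gave linear bounds for circular-arc graphs and disk graphs. To
our knowledge, no bound linear in $n$ has been published for arbitrary
connected graphs.

We shall use the following terminology. The distance between two vertices
$x$ and $y$ is written $dist(x,y)$, and $G[U]$ is the subgraph induced by
a vertex set $U$. The {\it degeneracy} of a graph is the largest minimum
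degree of its nonempty subgraphs. A graph of degeneracy $d$ has a vertex
ordering in which each vertex has at most $d$ earlier neighbors, so greedy
coloring shows that its chromatic number is at most $d+1$.

In this paper we prove Conjecture \ref{lauriconj}. More precisely, we show
that $src(G)\leq n-d$ for every connected graph of order $n\geq2$ and
degeneracy $d$ (Theorem \ref{main}). We then show that Theorem \ref{known}
has no analogue for the strong rainbow connection number. For every
$\kappa=o(n^{1/7})$ there are $\kappa$-connected graphs of order $n$ with
$src(G)=(1-o(1))n$ (Theorem \ref{lower}).

\section{Main results}

Our plan is to fix one geodesic for each pair of vertices and to make all
of these geodesics rainbow. The following notions describe the choice and
the constraints it creates.

\begin{definition}
A geodesic system of a connected graph $G$ is a family $\mathcal{P}$
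containing exactly one geodesic between every two distinct vertices. We
write $P_{xy}$ for its member between $x$ and $y$, traversed from $x$ to
$y$. The system is consistent if every subpath of positive length of a
member of $\mathcal{P}$ is again a member of $\mathcal{P}$. The conflict
graph $\Gamma$ of $\mathcal{P}$ has vertex set $E(G)$, and two distinct
edges of $G$ are adjacent in $\Gamma$ if some member of $\mathcal{P}$
contains both.
\end{definition}

Consistent path systems are a standard tool; see Cizma and Linial
\cite{cl}. Conflicts between edges were considered in \cite{cdiv} with
respect to all geodesics of $G$, whereas we use only the chosen ones. A
proper vertex coloring of $\Gamma$ makes every member of $\mathcal{P}$
rainbow, and therefore
\begin{equation}\label{chi}
src(G)\leq\chi(\Gamma).
\end{equation}
The first lemma is folklore, and we include its short proof.

\begin{lem}\label{exist}
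Every connected graph has a consistent geodesic system.
\end{lem}

\pf List the edges as $e_1,\ldots,e_m$ and give $e_i$ the weight
$1+2^{-i}$. A path of length $\ell$ has weight in $[\ell,\ell+1)$, and
paths with different edge sets have different weights. Hence every two
distinct vertices $x,y$ are joined by a unique path $P_{xy}$ of minimum
weight, and this path is a geodesic. A subpath of a path of minimum weight
has minimum weight among the paths between its own ends, so the system is
consistent. $\blacksquare$

\medskip

In the next two lemmas, $G$ is a connected graph of order $n\geq2$,
$\mathcal{P}$ is any consistent geodesic system of $G$, and $\Gamma$ is
its conflict graph. The key step is that a subgraph of $\Gamma$ with large
minimum degree forces the corresponding part of $G$ to be sparse.

\begin{lem}\label{key}
Let $F$ be a nonempty set of edges of $G$, let $s$ be the minimum degree
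of $\Gamma[F]$, and let $W$ be the set of ends of the edges in $F$. Then
$|W|\geq s+2$, and every nonempty set $U\subseteq W$ contains a vertex
with at most $|W|-s-1$ neighbors in $U$.
\end{lem}

\pf Put $w=|W|$. For $e\in F$, let $R(e)$ be the set of vertices $x$ with
the following property: for some end $a$ of $e$, the path $P_{xa}$ has
length at least $2$, its first edge belongs to $F$, and its last edge is
$e$. Then $R(e)\subseteq W$, and neither end of $e$ lies in $R(e)$. For
$x\in R(e)$, the vertex $a$ must be the end of $e$ farther from $x$. Thus
$x$ and $e$ determine $a$, the path $P_{xa}$, and its first edge.

Let $f\in F$ be a neighbor of $e$ in $\Gamma$. Some member of
$\mathcal{P}$ contains both $f$ and $e$. By consistency, its subpath with
first edge $f$ and last edge $e$ is also a member, and the initial vertex
of this subpath lies in $R(e)$. By the previous paragraph, different
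neighbors $f$ give different vertices of $R(e)$. Hence
\begin{equation}\label{R}
|R(e)|\geq s\qquad\mbox{for every } e\in F.
\end{equation}
In particular, $w\geq s+2$.

\medskip
\noindent{\bf Claim.} Each $y\in W$ is joined to at most $w-s-2$ vertices
of $W$ by edges outside $F$.
\medskip

To see this, choose an edge $e=yz\in F$, and let $x\in W$ satisfy
$xy\in E(G)\setminus F$. Clearly $x\notin\{y,z\}$. Suppose that
$x\in R(e)$. As $P_{xy}$ has length $1$, the path witnessing $x\in R(e)$
is $P_{xz}$. Its last edge is $yz$, and its segment from $x$ to $y$ is a
geodesic, so this segment is the edge $xy$. The first edge of $P_{xz}$ is
then outside $F$, a contradiction. Hence
$x\in W\setminus(R(e)\cup\{y,z\})$, and the claim follows from (\ref{R}).

Now suppose that $U\subseteq W$ is nonempty and that every vertex of $U$
has at least $w-s$ neighbors in $U$. Let $F_U$ be the set of edges of $F$
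with both ends in $U$. By the claim, every vertex of $U$ is incident with
at least two edges of $F_U$, so $|F_U|\geq|U|$. Consider the set
$$A=\{(x,e):e\in F_U,\ x\in R(e)\}.$$
By (\ref{R}), we have $|A|\geq s|U|$.

On the other hand, send $(x,e)\in A$ to $(x,a)$, where $a$ is the end of
$e$ farther from $x$. This map is injective, because $e$ is the last edge
of $P_{xa}$. Moreover, $a\in U$, and $x$ is a vertex of $W\setminus\{a\}$
not adjacent to $a$. For each $a\in U$ there are at most
$(w-1)-(w-s)=s-1$ such vertices $x$. Therefore $|A|\leq(s-1)|U|$, a
contradiction. $\blacksquare$

\begin{lem}\label{deg}
If $G$ has degeneracy $d$, then $\Gamma$ has degeneracy at most $n-d-1$.
\end{lem}

\pf Let $F$, $s$ and $W$ be as in Lemma \ref{key}. We must show that
$s\leq n-d-1$. Let $H$ be a subgraph of $G$ with minimum degree $d$, and
put $U=V(H)\cap W$. We consider two cases.

\noindent{\bf Case 1.} $U=\emptyset$.

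Then $d+1\leq|V(H)|\leq n-|W|\leq n-s-2$, which is more than we need.

\noindent{\bf Case 2.} $U\neq\emptyset$.

By Lemma \ref{key}, some vertex of $U$ has at most $|W|-s-1$ neighbors in
$U$. Its other neighbors in $H$ lie outside $W$. Hence
$$d\leq(|W|-s-1)+(n-|W|)=n-s-1,$$
as required. $\blacksquare$

\medskip

These lemmas yield our first main result, which proves Conjecture
\ref{lauriconj}.

\begin{thm}\label{main}
Let $G$ be a connected graph of order $n\geq2$ and degeneracy $d$. Then
$$src(G)\leq n-d\leq n-\chi(G)+1.$$
For all $2\leq k\leq n$, both inequalities are equalities for some
connected graph of order $n$ and chromatic number $k$.
\end{thm}

\pf Take a consistent geodesic system, which exists by Lemma \ref{exist},
and let $\Gamma$ be its conflict graph. Lemma \ref{deg} gives
$\chi(\Gamma)\leq n-d$, so $src(G)\leq n-d$ by (\ref{chi}). The second
inequality holds because $\chi(G)\leq d+1$.

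For sharpness, attach a path of length $n-k$ at one vertex of $K_k$. The
resulting graph has order $n$, chromatic number $k$, degeneracy $k-1$ and
diameter $n-k+1$. The diameter is a lower bound on $src$.
$\blacksquare$

\medskip

The coloring is obtained from shortest path computations followed by a
greedy coloring of $\Gamma$, so it can be found in polynomial time. For
the same reason, a strong rainbow coloring exists even when each edge must
take its color from its own prescribed list of $n-d$ colors.

\medskip

The extremal graphs above have cut edges when $k<n$. In view of Theorem
\ref{known}, one might expect a bound of about $n/2$ for $2$-connected
graphs, and smaller bounds for higher connectivity. We now construct
graphs showing that this is not so.

Let $q=2^b$ with $b\geq2$, and let $\kappa$ and $k$ be integers with
$2\leq\kappa\leq k\leq q$. Choose distinct elements $a_1,\ldots,a_k$ of
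the field $\mathbb{F}_q$ and put $v_i=(1,a_i,a_i^2)$. By the Vandermonde
determinant, any three or fewer of these vectors are linearly independent.
A {\it point} is an element of $\mathbb{F}_q^3$. A {\it line} is a set of
the form $p+\mathbb{F}_qv_i$ with $1\leq i\leq k$, and $i$ is its
{\it direction}. A {\it flag} is a pair $(p,L)$ consisting of a line $L$
and a point $p\in L$. There are $kq^2$ lines and $kq^3$ flags. This
geometry is well known from constructions of graphs without short cycles,
such as that of Wenger \cite{wenger}.

\begin{lem}\label{geom}
$(i)$ If distinct lines $L,L'$ meet at a point $o$, then no line contains
both a point of $L\setminus\{o\}$ and a point of $L'\setminus\{o\}$.

$(ii)$ There is a family $\mathcal{S}$ of $k+k(k-1)b$ sets, each
consisting of $q^2$ pairwise disjoint lines, such that every two disjoint
lines belong to a common member of $\mathcal{S}$. For each $i$, the set
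$S_i$ of all lines of direction $i$ is a member of $\mathcal{S}$.
\end{lem}

\pf $(i)$ Let $i\neq j$ be the directions of $L$ and $L'$. The difference
of two such points is $\alpha v_i+\beta v_j$ with $\alpha,\beta\neq0$. By
linear independence, it is not a multiple of any $v_l$.

$(ii)$ For $i\neq j$, let
$\lambda_{ij}=\lambda_{ji}:\mathbb{F}_q^3\rightarrow\mathbb{F}_q$ be a
linear map whose kernel is spanned by $v_i$ and $v_j$. It is constant on
each line of direction $i$ or $j$. A line of direction $i$ meets a line of
direction $j$ if and only if $\lambda_{ij}$ takes the same value on both.

Label the elements of $\mathbb{F}_q$ by the binary strings of length $b$.
For each ordered pair $(i,j)$ with $i\neq j$ and each $1\leq t\leq b$, let
$S_{ijt}$ consist of the lines of direction $i$ on which the $t$-th digit
of $\lambda_{ij}$ is $0$, together with the lines of direction $j$ on
which this digit is $1$. These are $q^2/2+q^2/2$ pairwise disjoint lines.
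Let $\mathcal{S}$ be the indexed family of all the sets $S_i$ and
$S_{ijt}$. Two lines of the same direction $i$ lie in $S_i$. On two
disjoint lines of directions $i\neq j$, the values of $\lambda_{ij}$
differ in some digit $t$, so both lines lie in $S_{ijt}$ or both lie in
$S_{jit}$. $\blacksquare$

\medskip

We define a graph $G^*$ as follows. Every line is a vertex of $G^*$, and
no two lines are adjacent. The other vertices form pairwise disjoint
subgraphs of two kinds, which we call {\it pieces}.
\begin{enumerate}
\item For each point $p$, the piece $B_p$ is a complete bipartite graph.
One side consists of the $k$ flags $(p,L)$, and the other side is a set
$Z_p$ of at least $\kappa$ new vertices. Each flag $(p,L)$ is joined to
$L$ by an edge, which we denote by $e(p,L)$ and call a {\it flag edge}.
\item For each $S\in\mathcal{S}$, the piece $K_S$ is a complete graph on
new vertices $u_{S,L}$, where $L\in S$. Each $u_{S,L}$ is joined to $L$.
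\end{enumerate}
There are no other edges. Thus the pieces are the components of the graph
obtained by deleting all lines, and the edges between any one piece and
the lines form a matching. Since $b\geq2$, the number of vertices outside
the sets $Z_p$ is
\begin{equation}\label{order}
kq^3+kq^2+\bigl(k+k(k-1)b\bigr)q^2\leq kq^3+k^2bq^2.
\end{equation}

\begin{lem}\label{conn}
The graph $G^*$ is $\kappa$-connected.
\end{lem}

\pf Let $X$ be a set of fewer than $\kappa$ vertices. For $1\leq i\leq k$,
let $D_i$ consist of the lines of direction $i$, the flags on these lines,
and the vertices of $K_{S_i}$. The sets $D_i$ are pairwise disjoint, and
each induces a connected subgraph. As $k\geq\kappa$, some $D_i$ avoids
$X$. Let $C$ be the component of $G^*-X$ containing this $D_i$.

Both sides of $B_p$ have at least $\kappa$ vertices, so $B_p-X$ is
connected. It contains a flag of $D_i$, and hence lies in $C$. A line
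outside $X$ is adjacent to $q\geq\kappa$ flags, so it also lies in $C$.
Finally, $K_S$ is joined to the lines by a matching of $q^2\geq\kappa$
edges, one of which avoids $X$. Hence $K_S-X$ lies in $C$, and $G^*-X$ is
connected. $\blacksquare$

\begin{lem}\label{dist}
Let $L,L'$ be distinct lines. If they are disjoint, then $dist(L,L')=3$ in
$G^*$. If they meet at $o$, then $dist(L,L')=4$, and every geodesic
between them contains $e(o,L)$ and $e(o,L')$.
\end{lem}

\pf First consider a path from $L$ to $L'$ with no line as an internal
vertex. Its internal vertices lie in a single piece. If this piece is
$K_S$, then $L$ and $L'$ are disjoint and the path has length at least
$3$. If it is $B_p$, then $p\in L\cap L'$, and the path begins with
$e(p,L)$ and ends with $e(p,L')$. It then has length at least $4$, since
no two flags are adjacent. It follows that a path from $L$ to $L'$ having
a line as an internal vertex has length at least $6$.

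Disjoint lines are joined by a path of length $3$ by Lemma
\ref{geom}$(ii)$. Lines meeting at $o$ are joined by a path of length $4$
through $Z_o$. The lemma follows. $\blacksquare$

\medskip

The next lemma uses the usual way of bounding $src$ from below, namely
finding edges that are pairwise forced onto common geodesics; see Smith,
Mildebrath and Hicks \cite{smh}.

\begin{lem}\label{clique}
For any two distinct flag edges, there are two vertices of $G^*$ such that
every geodesic between them contains both edges. Consequently,
$src(G^*)\geq kq^3$.
\end{lem}

\pf We begin with an observation. Suppose that a path starts at a flag
$(p,L)$ and that $M$ is the first line on it. The path stays in $B_p$
until it reaches $M$. Hence $p\in M$, and the vertex preceding $M$ is
$(p,M)$. So the segment from $(p,L)$ to $M$ is the edge $e(p,L)$ if $M=L$,
and it has length at least $3$ if $M\neq L$.

Now let $x=(p,L)$ and $x'=(p',L')$ be distinct flags, and write $e=e(p,L)$
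and $e'=e(p',L')$. Up to interchanging $x$ and $x'$, one of the following
four cases occurs.

\noindent{\bf Case 1.} $L=L'$.

Here $p\neq p'$. The flags $x,x'$ are nonadjacent and $L$ is their only
common neighbor. So the unique geodesic between them consists of $e$ and
$e'$.

\noindent{\bf Case 2.} $L\neq L'$ and $p=p'$.

By Lemma \ref{dist}, every geodesic between $L$ and $L'$ contains $e$ and
$e'$.

\noindent{\bf Case 3.} $L\neq L'$, $p\neq p'$ and $p\in L'$.

Then $L\cap L'=\{p\}$ and $p'\notin L$. Let $Q$ be a geodesic from $x'$ to
$L$. Its length is at most $1+dist(L',L)=5$. The first line $M'$ on $Q$
contains $p'$, so $M'\neq L$. If also $M'\neq L'$, then the observation
and Lemma \ref{dist} show that $Q$ has length at least $3+3=6$, which is
impossible. Thus $Q$ consists of $e'$ followed by a geodesic from $L'$ to
$L$, and the latter contains $e$ by Lemma \ref{dist}.

\noindent{\bf Case 4.} $p\notin L'$ and $p'\notin L$.

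Let $Q$ be a geodesic from $x$ to $x'$. Its length is at most
$dist(L,L')+2\leq6$. As $x$ and $x'$ lie in different pieces, $Q$ contains
a line. Let $M$ and $M'$ be the first and the last line on $Q$, so that
$p\in M$ and $p'\in M'$.

Suppose that $M=M'$. This line contains both $p$ and $p'$, so it is
neither $L$ nor $L'$. Applying the observation at both ends, we see that
$Q$ has length at least $6$. Hence $dist(L,L')=4$, and so $L$ and $L'$
meet, necessarily at a point other than $p$ and $p'$. This contradicts
Lemma \ref{geom}$(i)$.

Therefore $M\neq M'$, and the segment of $Q$ between them has length at
least $3$. If $M\neq L$ or $M'\neq L'$, then $Q$ has length at least
$3+3+1=7$, which is impossible. So $M=L$ and $M'=L'$, and $Q$ contains $e$
and $e'$.

This proves the first assertion. It follows that the $kq^3$ flag edges
receive distinct colors in every strong rainbow coloring. $\blacksquare$

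\medskip

Choosing the parameters now gives our second main result.

\begin{thm}\label{lower}
There is a constant $n_0$ such that, for all integers $n\geq n_0$ and
$2\leq\kappa\leq\frac{1}{3}n^{1/7}$, some $\kappa$-connected graph $G$ of
order $n$ satisfies
$$src(G)\geq n-(\kappa+1+42\log_2n)\,n^{6/7}.$$
\end{thm}

\pf Choose $q=2^b$ with $q^{7/2}\leq n<(2q)^{7/2}$. Then
$$b\leq\frac{2}{7}\log_2n,\qquad q^3\leq n^{6/7},\qquad
\frac{n^{1/7}}{\sqrt{2}}<\sqrt{q}\leq\frac{n}{q^3}<12\sqrt{q}.$$
Put $k=\lfloor n/q^3\rfloor-\kappa-144b$. Since
$\frac{1}{\sqrt{2}}>\frac{2}{3}$, for $n$ large we have $b\geq2$ and
$$\kappa\leq\frac{1}{3}n^{1/7}\leq k<12\sqrt{q}\leq q,$$
so the construction of $G^*$ applies. By (\ref{order}), the number of
vertices outside the sets $Z_p$ is at most
$$kq^3+k^2bq^2\leq(k+144b)q^3\leq n-\kappa q^3.$$
There are $q^3$ points, so we can choose the sizes $|Z_p|\geq\kappa$ in
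such a way that $G^*$ has exactly $n$ vertices. By Lemmas \ref{conn} and
\ref{clique}, $G^*$ is $\kappa$-connected and
$$src(G^*)\geq kq^3\geq n-(\kappa+1+144b)q^3
\geq n-(\kappa+1+42\log_2n)\,n^{6/7},$$
as required. $\blacksquare$

\medskip

By Theorems \ref{main} and \ref{lower}, the largest strong rainbow
connection number of a $\kappa$-connected graph of order $n$ is
$(1-o(1))n$ whenever $\kappa=o(n^{1/7})$. We have not determined the
second-order term. For $\kappa=2$, our results place the maximum between
$n-O(n^{6/7}\log n)$ and $n-2$, and we expect that the difference from $n$
grows polynomially.

\begin{conj}
There is a constant $c>0$ such that $src(G)\leq n-n^{c}$ for every
$2$-connected graph $G$ of sufficiently large order $n$.
\end{conj}

\end{document}
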